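\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfI}{\mathbf I}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfY}{\mathbf Y}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\D}{\mathcal D}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
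\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathbb E}

\title{A Simple Algorithm for Low Rank Approximation\\ with Sparse Singular Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Woodruff and Yasuda showed that if the top $k$ singular vectors of an $n\times d$ matrix $\bfA$ are $s$-sparse, then a $(1+\eps)$-approximate rank $k$ approximation in spectral norm can be found in roughly $\nnz(\bfA)/\sqrt\eps+n/\eps$ time, plus terms polynomial in $s$, $k$, $1/\eps$ and $\log n$. Much of their proof is devoted to locating the singular value $\sigma_{k+1}$. We give a short, self-contained proof that never locates it. The proof consists of two lemmas:
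\begin{enumerate}
\item[(1)] one scan of the rows, against a threshold that rises whenever $sk+1$ more rows have exceeded it, finds all the rows that are needed, and
\item[(2)] shrinking the singular values of the selected submatrix by the final threshold gives the approximation.
\end{enumerate}
The resulting bound is also stronger. For a matrix of rank $r$, the leading term of the running time is $O(\nnz(\bfA)\log(r/\eps)/\sqrt\eps)$, with no $n/\eps$ term and no dependence on $s$ or $k$.
\end{abstract}
\end{titlepage}

\section{Introduction}

Replacing a large matrix $\bfA\in\R^{n\times d}$ by a nearby matrix of rank $k$ is one of the basic ways to compress data. When distance is measured in the spectral norm, the best choice is the truncated singular value decomposition (SVD) $\bfA_k$, whose error is the singular value $\sigma_{k+1}$. The block Krylov method of Musco and Musco \cite{MM15} comes within a $(1+\eps)$ factor of this error using about $k/\sqrt\eps$ matrix-vector products, each of which costs time proportional to the number $\nnz(\bfA)$ of nonzero entries.

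In some applications the leading singular vectors are \emph{localized}, meaning that they live on few coordinates. One can then hope to find these coordinates and finish the computation on a small submatrix. This plan was pursued experimentally in \cite{HBCY21,ZYC+20}. Woodruff and Yasuda \cite{WY22} gave an algorithm of this kind with a worst case guarantee. If $\bfA$ has rank $r$ and its top $k$ left and right singular vectors are $s$-sparse, their main theorem gives a $(1+\eps)$-approximation in time
\begin{equation}\label{eq:wy}
O\left(\frac{\nnz(\bfA)}{\sqrt\eps}+\frac n\eps\right)\log\frac{srk\log n}{\eps}+\poly\left(s,k,\frac1\eps,\log n\right).
\end{equation}
Thus sparsity removes the factor of $k$ from the leading term.

\subsection{A Single Scan for Sparse Singular Vectors}

We give a simpler proof of this theorem, in the following slightly stronger form.

\begin{theorem}[Spectral approximation from sparse singular vectors]\label{thm:main}
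Let $\eps\in(0,1/2]$. Suppose that $\bfA\in\R^{n\times d}$ has rank at most $r$, and that each of its top $k$ left and right singular vectors has at most $s$ nonzero entries. There is a randomized algorithm which, given $\bfA,s,k,r,\eps$, returns a factorization of a matrix $\hat\bfA$ of rank at most $k$ such that
\[
\norm{\bfA-\hat\bfA}_2^2\le(1+\eps)\norm{\bfA-\bfA_k}_2^2
\]
with probability at least $0.96$. The matrix $\hat\bfA$ has $O(sk\eps^{-1}\log(r/\eps))$ nonzero rows and columns, and the running time is
\[
O\left(\frac{\nnz(\bfA)}{\sqrt\eps}\log\frac r\eps+\left(\frac{sk}\eps\log\frac r\eps\right)^3\right).
\]
\end{theorem}

The rank of $\bfA$ is at most $n$, so Theorem \ref{thm:main} implies the bound \eqref{eq:wy} for all $n$ and $d$. As in \cite{WY22}, the parameter $r$ is used to set the number of iterations, and $r=\min\{n,d\}$ is always a valid choice.

\begin{remark}
We count exact arithmetic operations, allow Gaussian samples, and charge $O(p^3)$ for the SVD of a matrix with at most $p$ rows and columns. These are the conventions of the block Krylov analysis \cite{MM15} on which \cite{WY22} relies. We do not treat the extension to approximately sparse vectors that is mentioned in a remark of \cite{WY22}. Our submatrix is larger than their $O(sk/\sqrt\eps)\times O(sk/\sqrt\eps)$ one, which affects only the polynomial term of \eqref{eq:wy}.
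\end{remark}

\subsubsection{Overview of Techniques}

Write $\sigma=\sigma_{k+1}$. We start from the following idea of \cite{WY22}. Apply to a Gaussian vector a Chebyshev polynomial in $\bfA^\top\bfA$ that is bounded on singular values below a level $\alpha$ and is large on those above $(1+\eps)\alpha$, and then multiply by $\bfA$. If $\alpha\ge\sigma$, then only the $sk$ coordinates that support the top singular vectors can become large, and if $\alpha$ is also close to $\sigma$, then the important ones do. Moreover, one stored Krylov sequence serves for every $\alpha$.

The obstacle is that $\sigma$ is unknown. In \cite{WY22}, a preliminary power method finds a first submatrix. Its singular values are compared with those of $\bfA$, using interlacing and a theorem of Gu \cite{Gu15} that converts Frobenius error to spectral error. Block Krylov iterations then certify upper and lower bounds on individual singular values, and a binary search over these certificates locates $\sigma$ within a factor of $1+\sqrt\eps$. Finally, each of the $O(1/\sqrt\eps)$ remaining candidate levels is tried on all $n$ coordinates. We replace these steps by two observations.

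The first is that \emph{a level that is too low does no harm}. Testing a row at a lower level only makes the test more cautious, so different rows may be tested at different levels. We therefore begin with a crude lower bound on $\sigma$ and examine each row once, keeping it if its coordinate is large. When $sk+1$ rows have been kept at the current level, we have a proof that this level is below $\sigma$. We then multiply the level by $1+\eps$ and continue with the next row. The level cannot overshoot $\sigma$ by more than one step, and few rows are kept because there are few levels. Since no row is revisited, the $n/\eps$ term disappears.

The second is that the submatrix should have its singular values \emph{shrunk} by the final threshold, instead of being truncated to rank $k$. Shrinkage satisfies a standard contraction inequality. Together with Cauchy--Schwarz, this shows that shrinking the submatrix is almost the same as shrinking $\bfA$, and shrinking $\bfA$ by $\theta$ changes it by at most $\theta$ in spectral norm.

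The complete argument is in Section \ref{sec:main}. It uses only the elementary facts collected in Section \ref{sec:prelim}.

\subsection{Other Related Work}

\paragraph{Sources of the techniques.}
The proof in \cite{WY22} is the only earlier proof of \eqref{eq:wy} that we know. We take from it the use of a single Gaussian Krylov sequence, the reuse of this sequence for many Chebyshev filters, and the fact that at most $sk$ coordinates can be amplified. The filters are classical, and were used for gap-free low rank approximation in \cite{MM15}. Raising a lower bound in phases, each time too many witnesses have appeared, is the pattern of the doubling algorithm for incremental clustering \cite{CCFM04}. Singular value shrinkage is the proximal map of the nuclear norm \cite{CCS10}, and inequality \eqref{eq:firm} below is the firm nonexpansiveness of proximal maps \cite{Mor65}. We include its short proof.

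\paragraph{Krylov methods and localized eigenvectors.}
Single vector Krylov methods for general matrices are analyzed in \cite{MMM24}. For general matrices the factor of $k$ cannot be avoided in the matrix-vector model: a recent preprint \cite{ZWZ+26} gives a lower bound of $\Omega(\min\{n,d,k/\sqrt\eps\})$ products. In another direction, \cite{HMWW26} approximate one compressible eigenvector of a sparse matrix in time independent of the dimension, given a spectral gap and a good starting vector. Theorem \ref{thm:main} assumes neither of these.

\subsection{Notation}

We write $\norm{\cdot}_2$ for the Euclidean and spectral norms, $\norm{\cdot}_F$ for the Frobenius norm, $\ip{\bfX}{\bfY}=\tr(\bfX^\top\bfY)$, and $x_+=\max\{x,0\}$. For a set $S$ of coordinates, $\overline S$ is its complement and $\bfP_S$ is the diagonal projection onto $S$.

Fix an SVD $\bfA=\sum_j\sigma_j\bfu_j\bfv_j^\top$ with the promised sparsity. Here and below, $j$ runs from $1$ to $\rank(\bfA)\le r$. We put
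\[
\sigma=\norm{\bfA-\bfA_k}_2,
\]
which is $\sigma_{k+1}$ if $k<\rank(\bfA)$ and $0$ otherwise. With $u_{ij}$ denoting the $i$th entry of $\bfu_j$, the $i$th row of $\bfA$ is $\bfa_i=\sum_j\sigma_ju_{ij}\bfv_j$. Let $S^*$ be the union of the supports of the $\bfu_j$ with $j\le k$, so that $|S^*|\le sk$. The matrix is given by its nonzero entries. We ignore its zero rows and columns, and so assume $n,d\le\nnz(\bfA)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chebyshev Polynomials}

The Chebyshev polynomial $T_q$ of degree $q$ satisfies $T_q(\cos\phi)=\cos q\phi$, and for $x\ge1$ it equals $\frac12(x+\sqrt{x^2-1})^q+\frac12(x-\sqrt{x^2-1})^q$. For $\eps\in(0,1]$, it follows that
\begin{equation}\label{eq:cheb}
|T_q(x)|\le1\quad\text{for }0\le x\le1,\qquad
T_q(x)\ge\tfrac12(1+\sqrt\eps)^q\ge2^{q\sqrt\eps-1}\quad\text{for }x\ge1+\eps.
\end{equation}
Its coefficients can be computed in $O(q^2)$ time from the three-term recurrence.

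\subsection{Singular Value Shrinkage}

\begin{definition}[Shrinkage \cite{CCS10}]
For $\theta\ge0$ and a matrix with SVD $\bfM=\sum_l\mu_l\bfx_l\bfy_l^\top$, let
\[
\D_\theta(\bfM)=\sum_l(\mu_l-\theta)_+\,\bfx_l\bfy_l^\top.
\]
\end{definition}

Directly from the definition, $\norm{\bfM-\D_\theta(\bfM)}_2\le\theta$, and $\D_\theta(\bfM)$ has rank at most $k$ when $\theta\ge\sigma_{k+1}(\bfM)$. Shrinkage commutes with transposition, and zero rows and columns remain zero. The norm $h_i(\theta)$ of the $i$th row of $\D_\theta(\bfA)$ is given by
\begin{equation}\label{eq:h}
h_i(\theta)^2=\sum_j(\sigma_j-\theta)_+^2\,u_{ij}^2.
\end{equation}
In particular, $h_i$ is nonincreasing and $h_i(\theta)\le h_i(0)=\norm{\bfa_i}_2$.

\section{Approximation from Sparse Singular Vectors}\label{sec:main}

We first select rows and columns together with a threshold, and then shrink the submatrix that they define.

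\subsection{Selecting the Rows}

Set
\[
\eta=\frac{\eps^2}{\sqrt r},\qquad
L=\left\lceil\log_{1+\eps}\frac r{\eps^2}\right\rceil,\qquad
K=\frac{1000\,Lr^{3/2}}{\eta^2},\qquad
q=\left\lceil\frac{\log_2(2K)}{\sqrt\eps}\right\rceil.
\]
Then $L=O(\eps^{-1}\log(r/\eps))$ and $q=O(\eps^{-1/2}\log(r/\eps))$. By \eqref{eq:cheb}, $T_q(x)\ge K$ for all $x\ge1+\eps$.

Let $S_0$ consist of the $\min\{sk,n\}$ rows of largest norm, and define
\[
\rho=\norm{\bfP_{\overline{S_0}}\bfA}_F,\qquad \alpha_t=(1+\eps)^t\frac{\rho}{\sqrt r}.
\]
These quantities are deterministic. When $\rho>0$, we draw $\bfg\sim\mathcal N(0,\bfI_d)$ and, for $i\in[n]$ and $t\in[L]$, define
\begin{equation}\label{eq:z}
z_{it}=\bfe_i^\top\bfA\,T_q\!\left(\frac{\bfA^\top\bfA}{\alpha_t^2}\right)\bfg
=\sum_j\sigma_ju_{ij}\,T_q\!\left(\frac{\sigma_j^2}{\alpha_t^2}\right)g_j,
\end{equation}
where the $g_j=\bfv_j^\top\bfg$ are independent standard Gaussians. Call row $i$ \emph{loud at level $t$} if $|z_{it}|>10\sqrt r\norm{\bfa_i}_2$, and \emph{quiet at level $t$} otherwise.

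\begin{algorithm}[H]
\caption{Row selection}\label{alg:rows}
\begin{algorithmic}[1]
\STATE If $\rho=0$, return $(S_0,0)$.
\STATE Draw $\bfg$ and store the vectors $\bfA(\bfA^\top\bfA)^\ell\bfg$ for $\ell=0,\dots,q$.
\STATE Set $S=S_0$ and put all other rows in a queue.
\FOR{$t=1,\dots,L$}
\STATE Remove rows from the queue one at a time, adding to $S$ those that are loud at level $t$, until the queue is empty or $sk+1$ rows have been added at this level.
\STATE If the queue is empty or $t=L$, return $(S,\alpha_{t+1})$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Row selection]\label{lem:rows}
Algorithm \ref{alg:rows} takes $O(q\nnz(\bfA)+q^2+L)$ time and returns a pair $(S,\theta)$ with $|S|=O(skL)$. With probability at least $0.98$,
\[
\theta\le(1+\eps)^2\sigma,\qquad
\norm{\bfP_{\overline S}\bfA}_F\le\sqrt r\,\sigma,\qquad
\norm{\bfP_{\overline S}\D_\theta(\bfA)}_F\le\eta\sigma.
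\]
\end{lemma}

\begin{proof}
We find $S_0$ by linear time selection, and the stored vectors cost $O(q\nnz(\bfA))$. Given the coefficients of $T_q$, the number $z_{it}$ is a linear combination of the $i$th entries of these vectors, and is computed in $O(q)$ time. Each row is tested at most once and $n\le\nnz(\bfA)$, which gives the running time. Also $|S|\le sk+L(sk+1)$.

The matrix $\bfA_k$ vanishes outside the rows $S^*$, and $S_0$ holds the heaviest rows, so
\begin{equation}\label{eq:rho}
\norm{\bfP_{\overline S}\bfA}_F\le\rho\le\norm{\bfP_{\overline{S^*}}\bfA}_F\le\norm{\bfA-\bfA_k}_F\le\sqrt r\,\sigma.
\end{equation}
This is the second bound, and it shows that $\alpha_0\le\sigma$. If $\rho=0$, the other two bounds are immediate. So assume $\rho>0$, and hence $\sigma>0$.

\paragraph{The threshold does not overshoot.}
By Markov's inequality, $\sum_jg_j^2\le100r$ with probability at least $0.99$. Suppose that this holds. If $\alpha_t\ge\sigma$ and $i\notin S^*$, then only terms with $j>k$ contribute to \eqref{eq:z}, and for these $|T_q(\sigma_j^2/\alpha_t^2)|\le1$. Cauchy--Schwarz then gives $|z_{it}|\le10\sqrt r\norm{\bfa_i}_2$, so row $i$ is quiet. Since $|S^*|\le sk$, we conclude that
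\begin{equation}\label{eq:full}
\text{if $sk+1$ rows are loud at level $t$, then $\alpha_t<\sigma$.}
\end{equation}
Let $\tau$ be the level at which the algorithm returns. Either $\tau=1$, or $sk+1$ rows were added at level $\tau-1$. In both cases $\alpha_{\tau-1}\le\sigma$, and so $\theta=\alpha_{\tau+1}\le(1+\eps)^2\sigma$.

\paragraph{Quiet rows carry little mass.}
Fix $i$ and $t$, and write $h=h_i(\alpha_{t+1})$. Every $j$ with $\sigma_j>\alpha_{t+1}$ has $T_q(\sigma_j^2/\alpha_t^2)\ge K$. Comparing \eqref{eq:z} with \eqref{eq:h}, we see that $z_{it}$ is a centered Gaussian with standard deviation at least $Kh$. If $h>0$, it therefore lies in $[-x,x]$ with probability at most $x/(Kh)$. Whether or not $h=0$, we get
\[
h^2\cdot\Pr\{\text{row $i$ is quiet at level $t$}\}\le\frac{10\sqrt r\norm{\bfa_i}_2\,h}{K}\le\frac{10\sqrt r\norm{\bfa_i}_2^2}{K}.
\]
We now sum over all rows outside $S_0$ and all levels, including pairs that the algorithm never tests. By \eqref{eq:rho}, the random variable
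\[
Z=\sum_{t=1}^L\sum_{i\notin S_0}h_i(\alpha_{t+1})^2\cdot\mathbf 1\{\text{row $i$ is quiet at level $t$}\}
\qquad\text{has}\qquad
\E Z\le\frac{10\sqrt r\,L\rho^2}{K}\le\frac{\eta^2\sigma^2}{100}.
\]
So $Z\le\eta^2\sigma^2$ with probability at least $0.99$. Suppose that this holds as well.

If the algorithm empties the queue, then every row $i\notin S$ was found quiet at some level $t\le\tau$, and $h_i(\theta)\le h_i(\alpha_{t+1})$ by monotonicity. Hence $\norm{\bfP_{\overline S}\D_\theta(\bfA)}_F^2\le Z\le\eta^2\sigma^2$. Otherwise, $sk+1$ rows were added at level $L$. Then \eqref{eq:full} and the choice of $L$ give $\rho/\eta\le\alpha_L<\sigma$, and so $\norm{\bfP_{\overline S}\D_\theta(\bfA)}_F\le\norm{\bfP_{\overline S}\bfA}_F\le\rho\le\eta\sigma$.
\end{proof}

\subsection{Shrinking the Submatrix}

The next lemma is deterministic and makes no use of sparsity.

\begin{lemma}[Shrinking a submatrix]\label{lem:shrink}
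Let $S\subseteq[n]$, $T\subseteq[d]$ and $\theta\ge0$. Put $\bfC=\bfP_S\bfA\bfP_T$, $\bfX=\D_\theta(\bfA)$ and $\bfY=\D_\theta(\bfC)$. Then
\[
\norm{\bfX-\bfY}_F^2\le\norm{\bfX-\bfP_S\bfX\bfP_T}_F\norm{\bfA-\bfC}_F.
\]
\end{lemma}

\begin{proof}
For any matrix with SVD $\bfM=\sum_l\mu_l\bfx_l\bfy_l^\top$ and any $\bfW$ with $\norm{\bfW}_2\le\theta$,
\[
\ip{\D_\theta(\bfM)}{\bfW}=\sum_l(\mu_l-\theta)_+\,\bfx_l^\top\bfW\bfy_l\le\theta\sum_l(\mu_l-\theta)_+=\ip{\D_\theta(\bfM)}{\bfM-\D_\theta(\bfM)}.
\]
Apply this with $(\bfM,\bfW)=(\bfA,\bfC-\bfY)$ and with $(\bfM,\bfW)=(\bfC,\bfA-\bfX)$. Adding the two inequalities gives $\ip{\bfX-\bfY}{(\bfA-\bfX)-(\bfC-\bfY)}\ge0$, that is,
\begin{equation}\label{eq:firm}
\norm{\bfX-\bfY}_F^2\le\ip{\bfX-\bfY}{\bfA-\bfC}.
\end{equation}
Both $\bfY$ and $\bfP_S\bfX\bfP_T$ are supported on $S\times T$, where $\bfA-\bfC$ vanishes. The right side of \eqref{eq:firm} thus equals $\ip{\bfX-\bfP_S\bfX\bfP_T}{\bfA-\bfC}$, and Cauchy--Schwarz finishes the proof.
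\end{proof}

\subsection{Computing the Approximation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run Algorithm \ref{alg:rows} on $\bfA$ and on $\bfA^\top$, obtaining $(S,\theta_1)$ and $(T,\theta_2)$. Compute the SVD of $\bfC=\bfP_S\bfA\bfP_T$, and output the factors of
\[
\hat\bfA=\D_\theta(\bfC),\qquad\text{where }\theta=\max\{\theta_1,\theta_2,\sigma_{k+1}(\bfC)\}.
\]
This matrix has rank at most $k$ and is supported on $S\times T$. The total time is $O(q\nnz(\bfA)+q^2+(skL)^3)$, which is the claimed bound.

With probability at least $0.96$, the conclusions of Lemma \ref{lem:rows} hold for both runs. The matrix $\bfP_S\bfA_k\bfP_T$ has rank at most $k$ and is within $\sigma$ of $\bfC$ in spectral norm, so $\sigma_{k+1}(\bfC)\le\sigma$. Hence $\theta\le(1+\eps)^2\sigma$.

Let $\bfX=\D_\theta(\bfA)$. Since $\theta\ge\theta_1,\theta_2$, and raising the threshold cannot increase the norm of any row or column, Lemma \ref{lem:rows} bounds both $\norm{\bfP_{\overline S}\bfX}_F$ and $\norm{\bfX\bfP_{\overline T}}_F$ by $\eta\sigma$. Every entry outside $S\times T$ lies in an omitted row or an omitted column, so
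\[
\norm{\bfX-\bfP_S\bfX\bfP_T}_F\le\sqrt2\,\eta\sigma,\qquad\text{and likewise}\qquad\norm{\bfA-\bfC}_F\le\sqrt{2r}\,\sigma.
\]
Lemma \ref{lem:shrink} now gives $\lVert\bfX-\hat\bfA\rVert_F^2\le2\sqrt r\,\eta\sigma^2=2\eps^2\sigma^2$. Therefore
\[
\lVert\bfA-\hat\bfA\rVert_2\le\norm{\bfA-\bfX}_2+\lVert\bfX-\hat\bfA\rVert_F\le(1+\eps)^2\sigma+\sqrt2\,\eps\sigma\le(1+4\eps)\sigma.
\]
Running the algorithm with $\eps/12$ in place of $\eps$ proves the theorem, because $(1+\eps/3)^2\le1+\eps$.
\end{proof}

\begin{remark}
The guarantees of Lemma \ref{lem:rows} would not justify returning the truncated SVD $\bfC_k$. Take $k=1$, $r=s=2$ and $\bfA=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, so that $\sigma=1$. The sets $S=T=\{1\}$ with threshold $\theta=1$ satisfy all three bounds of the lemma, yet $\norm{\bfA-\bfC_1}_2=(1+\sqrt5)/(2\sqrt2)>1.14$. Shrinkage returns the zero matrix here, whose error is exactly $\sigma$.
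\end{remark}

\end{document}
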